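\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\an}{\mathrm{an}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\RPL}{\R\mathrm{PL}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CPSH}{CPSH}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Hnot}{H^0}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
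\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Non-Archimedean Green's functions and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Boucksom and Jonsson showed that the non-Archimedean Green's function of a divisorial valuation need not be a model function, and that a potential on $\P^3$ with finitely supported Monge--Amp\`ere measure need not factor through the retraction onto any dual complex. We give short proofs of both results. For the second, their use of Zariski decompositions and of Lesieutre's non-closed diminished base locus is replaced by B\'ezout's theorem in the plane. Our measure is supported on divisorial points, and a variant of the example has a single Dirac mass.
\end{abstract}

\maketitle

\section*{Introduction}
Yau's theorem~\cite{Yau78} produces smooth solutions to the complex Monge--Amp\`ere equation from smooth data. Its counterpart over the field $K=\C(\!(\varpi)\!)$ produces solutions that are only known to be continuous, and this note is about how irregular they can be for the simplest data.

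Let $X$ be a smooth projective $K$-variety of dimension $n$, and $\om$ a semipositive closed $(1,1)$-form on the Berkovich space $X^\an$ whose class $[\om]$ is ample. Following Chambert-Loir~\cite{CL06}, each function $\f$ in the set $\CPSH(\om)$ of continuous $\om$-psh functions determines a probability measure $\MA_\om(\f)=(\om+\ddc\f)^n/[\om]^n$. Every probability measure on the dual complex $\Delta_\cX$ of an snc model $\cX$ arises in this way~\cite{BFJ15,BGJKM}, from a function that is unique up to a constant~\cite{YZ17,BFJ15}. In particular, a divisorial point $w\in X^\an$ has a \emph{Green's function} $\f_w\in\CPSH(\om)$, characterized by
\begin{equation}
  \MA_\om(\f_w)=\delta_w,\qquad\f_w(w)=0.\tag{$\star$}
\end{equation}

Boucksom and Jonsson~\cite{BJ24} proved two theorems on the regularity of such solutions. The first concerns the space $\PL(X)$ of model functions, and settles a question from~\cite{BFJ15}.

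\begin{thmA}
  Suppose that $\om$ is rational, and let $w$ be a divisorial point.
  \begin{itemize}
  \item[(i)] If $n=1$, then $\f_w\in\PL(X)$.
  \item[(ii)] For each $n\ge2$, one can choose $X$, $\om$ and $w$ so that $\f_w\notin\PL(X)$.
  \end{itemize}
\end{thmA}

The second involves a much weaker condition. A function $\f$ is \emph{invariant under retraction} if $\f=\f\circ p_\cX$ for some snc model $\cX$, where $p_\cX\colon X^\an\to\Delta_\cX$ is the retraction. All functions in $\PL(X)$, and in its real analogue $\RPL(X)$, have this property. It was asked in~\cite[Question~2]{GJKM} whether it holds whenever $\MA_\om(\f)$ lives on a dual complex.

\begin{thmB}
  On $X=\P^3_K$, let $\om$ be the form defined by $\cO(1)$ on $\P^3_{K^\circ}$. There is a function $\f\in\CPSH(\om)$ whose Monge--Amp\`ere measure is carried by a finite subset of a dual complex, and which is not invariant under retraction. Thus $\f\notin\RPL(X)$.
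\end{thmB}

The proof of Theorem~B in~\cite{BJ24} takes place over the trivially valued field $\C$. Green's functions are expressed there through Zariski decompositions of $b$-divisors, and invariance under retraction is shown to prevent a certain diminished base locus from being Zariski dense. The conclusion then comes from a theorem of Lesieutre~\cite{Les}, who obtained an irrational class with dense diminished base locus from the dynamics of Cremona transformations of $\P^3$.

We use none of these ingredients. The base points of a pencil of plane cubics give nine divisorial points of $X^\an$, and $\f$ is the largest $\om$-psh function that vanishes at them. It is a supremum over polynomials. To a suitable $(-1)$-curve of degree $d$ on the associated elliptic surface we attach two explicit valuations $u,u'$, which agree on all polynomials of degree less than $d$. B\'ezout's theorem bounds $\f(u)$ from above, and the equation of the curve shows that $\f(u')$ exceeds this bound. Since $d$ can be arbitrarily large, no single retraction separates all the pairs $u,u'$, and the theorem follows. Beyond the definitions, all we need from pluripotential theory is the general property of envelopes recalled in Theorem~\ref{thm:env}.

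The measure in our example is carried by divisorial points, whereas the one in~\cite{BJ24} involves irrational weights. The same computation also answers the question, raised in the introduction of~\cite{BJ24}, of whether $\f_w$ is always $\R$-PL when $\om$ is rational.

\begin{thmC}
  There are a threefold $X$, a rational form $\om$ and a divisorial point $w$ as above for which $\f_w$ is not invariant under retraction.
\end{thmC}

Several ideas below come from earlier work. The argument for Theorem~A~(i) is the standard one, see~\cite{Thu05,BFJ15}. For Theorem~A~(ii) we keep the abelian surface of~\cite{BJ24}, a source of irrationality that goes back to Cutkosky~\cite{Cut86}, and only shorten the verification. From~\cite{BJ24} we also take the use of Gauss extensions on a constant family, and the principle that infinitely many special curves obstruct invariance under retraction. The infinitude of $(-1)$-curves on the plane blown up at nine points is classical~\cite{Nag60}, and the classes we use are quasi-homogeneous $(-1)$-classes in the sense of~\cite[\S5]{CM98}. Finally, transferring the complexity of a surface to a threefold, by sorting sections according to their order along the surface, is a familiar device; see~\cite{Cut86,KLM12}.

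\subsection*{Structure of the paper}
Background and two elementary lemmas are collected in~\S\ref{sec:prelim}. Theorem~A is proved in~\S\ref{sec:rat}, and Theorems~B and~C in~\S\ref{sec:retr}. These two sections are independent.

\subsection*{Notation and conventions}
We set $K^\circ=\C[\![\varpi]\!]$. Points of $X^\an$ are written additively, as semivaluations $u$ with $u(\varpi)=1$. Line bundles are also written additively.

\section{Preliminaries}\label{sec:prelim}
Our references for this section are~\cite{BFJ16,BFJ15}.

\subsection{Models and retractions}
An \emph{snc model} of $X$ is a regular, flat, projective $K^\circ$-scheme $\cX$ with generic fiber $X$, whose special fiber $\cX_0=\sum_ib_iE_i$ has simple normal crossing support. The valuations $w_{E_i}=b_i^{-1}\ord_{E_i}$ are the vertices of $\Delta_\cX$; as $\cX$ varies, they form the \emph{divisorial points}. A \emph{stratum} is a component of an intersection of some of the $E_i$. By definition, the monomial valuation $p_\cX(u)$ depends only on the smallest stratum containing the center of $u$, and on the values $u(E_i)$ of $u$ on local equations of the $E_i$ at that center.

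The functions $u\mapsto\sum_ia_iu(E_i)$ with $a_i\in\Q$, for all snc models, make up $\PL(X)$. They take rational values at divisorial points. The space $\RPL(X)$ is generated from $\PL(X)$ by real linear combinations and finite maxima. Its elements are invariant under retraction, because any two snc models are dominated by a third, and $p_\cX\circ p_{\cX'}=p_\cX$ when $\cX'$ dominates $\cX$.

\begin{lem}\label{lem:finite}
  For each snc model $\cX$ there is a finite set $R\subset K(X)^\times$ such that $p_\cX(u)=p_\cX(u')$ for any two valuations $u,u'\in X^\an$ of $K(X)$ that agree on $R$.
\end{lem}
\begin{proof}
  Cover $\cX$ by finitely many affine open sets $U$ on which all the $E_i$ are principal. For each $U$, put in $R$ generators of the $K^\circ$-algebra $\cO(U)$, generators of the ideal of each stratum, and an equation of each $E_i$. The center of $u$ lies in $U$ exactly when $u\ge0$ on the generators of $\cO(U)$. It then lies on a given stratum exactly when $u>0$ on the generators of its ideal. So $u|_R$ determines the strata through the center and the numbers $u(E_i)$.
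\end{proof}

\subsection{Green's functions}
The form $\om$ is given by a nef numerical class $\om_\cX$ on any sufficiently high snc model $\cX$, and is \emph{rational} if this class is. The model function $\psi$ of a vertical $\Q$-divisor $D=\sum_ia_iE_i$ is $\om$-psh if $\om_\cX+D$ is nef, and then
\begin{equation}\label{equ:MA}
  \MA_\om(\psi)=\frac1{[\om]^n}\sum_ib_i\left((\om_\cX+D)^n\cdot E_i\right)\delta_{w_{E_i}}.
\end{equation}
The uniform limits of such functions form $\CPSH(\om)$, to which $\MA_\om$ extends by continuity.

\begin{thm}[{\cite[\S8.4]{BFJ15}}]\label{thm:env}
  For any nonempty finite set $\Sigma$ of divisorial points, the function
  \[
    \f_\Sigma:=\sup\{\psi\in\CPSH(\om)\mid\psi\le0\text{ on }\Sigma\}
  \]
  belongs to $\CPSH(\om)$, and $\MA_\om(\f_\Sigma)$ is supported in $\Sigma$.
\end{thm}
In~\cite{BFJ15}, $X$ is assumed to be defined over the function field of a curve; we only apply the result to varieties defined over $\C$. Since $0\in\CPSH(\om)$, we have $\f_\Sigma=0$ on $\Sigma$. Hence $\f_{\{w\}}$ is the solution $\f_w$ of~($\star$).

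\subsection{The isotrivial case}\label{sec:iso}
Let $L$ be an ample line bundle on a smooth complex projective variety $Y$. Take $X=Y_K$, and let $\om$ be the rational form defined by $L$ on the model $Y_{K^\circ}$. For $s\in\Hnot(X,mL)$ and $u\in X^\an$, set $u(s):=u(s/\tau)$, where $\tau$ generates $mL$ at the center of $u$ on $Y_{K^\circ}$.

Finitely many sections $s_i\in\Hnot(X,mL)$ without common zero define a \emph{Fubini--Study function} $u\mapsto\max_i\{-u(s_i)/m\}$. It is standard that these functions form a uniformly dense subset of $\CPSH(\om)$. Indeed, they come from the semiample $\Q$-models of $L$; and a nef $\Q$-model $\cL$ on a blowup of $Y_{K^\circ}$ is the limit of the ample models $(1-\e)\cL+\e\cL'$, where $\cL'$ is any ample $\Q$-model of $L$ on that blowup.

Given $\Sigma$, call a nonzero section $s$ \emph{admissible} if $w(s)\ge0$ for all $w\in\Sigma$.

\begin{lem}\label{lem:sections}
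  For every $u\in X^\an$,
  \[
    \f_\Sigma(u)=\sup\{-u(s)/m\mid m\ge1,\ s\in\Hnot(X,mL)\text{ admissible}\}.
  \]
\end{lem}
\begin{proof}
  Let $s$ be admissible. Replacing it by a power, assume that $mL$ is globally generated on $Y$. Together with a basis of $\Hnot(Y,mL)$, $s$ defines the Fubini--Study function $u\mapsto\max\{-u(s)/m,0\}$. This vanishes on $\Sigma$, so it is at most $\f_\Sigma$. Conversely, for $\e>0$ there is a Fubini--Study function between $\f_\Sigma-\e$ and $\f_\Sigma$, and the nonzero sections that define it are admissible.
\end{proof}

\section{Rationality of Green's functions}\label{sec:rat}

\subsection{Dimension one}
On a curve, ($\star$) is a linear system with rational coefficients.

\begin{proof}[Proof of Theorem~A~(i)]
  Choose an snc model on which $\om$ is determined and $w=w_{E_0}$. By Zariski's lemma~\cite[Theorem~9.1.23]{Liu}, the kernel of the symmetric matrix $(E_i\cdot E_j)$ is spanned by $(b_i)$, so its image is the hyperplane orthogonal to $(b_i)$. As $\sum_ib_i(\om_\cX\cdot E_i)=\deg[\om]$, some vertical $\Q$-divisor $D$ satisfies
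  \[
    (\om_\cX+D)\cdot E_0=b_0^{-1}\deg[\om],\qquad(\om_\cX+D)\cdot E_i=0\quad\text{for }i\ne0.
  \]
  Its model function $\psi$ is $\om$-psh, and $\MA_\om(\psi)=\delta_w$ by~\eqref{equ:MA}. Thus $\psi-\psi(w)\in\PL(X)$ is the solution of~($\star$).
\end{proof}

\subsection{A divisor on an abelian surface}
In higher dimension, one irrational value is enough.

\begin{proof}[Proof of Theorem~A~(ii)]
  In the setting of~\S\ref{sec:iso}, let $D\subset Y$ be a smooth prime divisor. Let $w_Y$ be the divisorial point of the special fiber $Y\subset Y_{K^\circ}$, and $w$ the one obtained by blowing up $Y_{K^\circ}$ along $D\subset Y$. On $s=\sum_ks_k\varpi^k$, with $s_k\in\Hnot(Y,mL)$, they take the values
  \[
    w_Y(s)=\min\{k\mid s_k\ne0\},\qquad w(s)=\min_k\{\ord_D(s_k)+k\}.
  \]
  So $s$ is admissible for $\{w\}$ when $\ord_D(s_k)\ge-k$ for all $k$, and only then. By Lemma~\ref{lem:sections},
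  \begin{equation}\label{equ:threshold}
    \f_w(w_Y)=\sup\{\la\in\Q_{\ge0}\mid\text{a positive multiple of $L-\la D$ has a nonzero section}\}.
  \end{equation}
  It suffices to make this number irrational.

  Let $Y$ be the square of an elliptic curve, with fibers $F_1,F_2$ and diagonal $\Delta$. Take $D\in|3F_1+3F_2|$ general and $L=F_1+\Delta$, which is ample as the image of $F_1+F_2$ under an automorphism. Then
  \[
    (L-\la D)^2=2(9\la^2-9\la+1),\qquad(L-\la D)\cdot D=9(1-2\la).
  \]
  If a multiple of $L-\la D$ has a nonzero section, both numbers are nonnegative, since effective divisors on an abelian surface are nef. If both are positive, Riemann--Roch provides such a section. Hence $\f_w(w_Y)=(3-\sqrt5)/6$.

  For $n>2$, use $Y\times\P^{n-2}$, $L\boxtimes\cO(1)$ and $D\times\P^{n-2}$. By the K\"unneth formula, this does not change~\eqref{equ:threshold}.
\end{proof}

\section{Invariance under retraction}\label{sec:retr}

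\subsection{A pencil of cubics}\label{sec:pencil}
Fix a general pencil of complex plane cubics. It has nine distinct base points $p_0,\dots,p_8$, at which any two members are therefore smooth and transverse. All its members are integral, since sums of a line and a conic form a closed set of dimension $7$ in the $\P^9$ of cubics. Choose affine coordinates $x,y$ in which no $p_i$ is at infinity.

For an integer $\ell\ge1$, set
\[
  d=12\ell^2-8\ell,\qquad a=4\ell^2-1,\qquad b=4\ell^2-3\ell.
\]
Then $a>b>0$, $3b<d<8b$, and
\begin{equation}\label{equ:numbers}
  a+8b=3d-1,\qquad a^2+8b^2=d^2+1.
\end{equation}

\begin{lem}\label{lem:curve}
  There is an irreducible polynomial $h\in\C[x,y]$ of degree $d$ with multiplicity $a$ at $p_0$ and multiplicity $b$ at each of $p_1,\dots,p_8$.
\end{lem}
\begin{proof}
  Let $S$ be the blowup of $\P^2$ at the $p_i$, with line class $H$ and exceptional curves $e_i$. The pencil defines a morphism $S\to\P^1$ with integral fibers, of class $F=-K_S$. By~\eqref{equ:numbers}, the class $\Gamma=dH-ae_0-b(e_1+\dots+e_8)$ has $\Gamma\cdot F=1$ and $\Gamma^2=-1$. It is effective, since the multiplicities impose at most $\binom{a+1}2+8\binom{b+1}2=\binom{d+2}2-1$ linear conditions.

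  As $\Gamma\cdot F=1$, a member of $|\Gamma|$ is the sum of an integral curve $C$ with $C\cdot F=1$ and of $r\ge0$ fibers. Then $C^2=-1-2r$, while adjunction gives $C^2=2p_a(C)-1\ge-1$. So $r=0$, and we let $h$ be the equation of the image of $C$ in the plane.
\end{proof}

Write $\ord_h(g)$ for the exponent of $h$ in the factorization of $g$.

\begin{cor}\label{cor:Bezout}
  Every nonzero $g\in\C[x,y]$ satisfies
  \begin{equation}\label{equ:Bezout}
    a\ord_{p_0}(g)+b\sum_{i=1}^8\ord_{p_i}(g)\le d\deg g+\ord_h(g).
  \end{equation}
\end{cor}
\begin{proof}
  Both sides are additive under products. For $g$ prime to $h$ this is B\'ezout's theorem, and for $g=h$ it is an equality by~\eqref{equ:numbers}.
\end{proof}

\subsection{The example on $\P^3$}\label{sec:P3}
A nonzero $f\in K[x,y,z]$ expands uniquely as $\sum_{j,k}g_{jk}z^j\varpi^k$ with $g_{jk}\in\C[x,y]$. We call the nonzero summands its \emph{terms}. If $v$ is a valuation on $\C[x,y]$ with nonnegative values, and $t\ge0$, then by Gauss's lemma
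\[
  w_{v,t}(f):=\min_{j,k}\{v(g_{jk})+tj+k\}
\]
defines a valuation of $K(x,y,z)$, hence a point of $(\P^3_K)^\an$. Its center lies in $\A^3_{K^\circ}$. Therefore, if a polynomial of degree at most $m$ is viewed as a section of $\cO(m)$, this formula also gives its value in the sense of~\S\ref{sec:iso}.

Let $\Sigma=\{w_0,\dots,w_8\}$, where
\[
  w_0:=w_{\ord_{p_0},0},\qquad w_i:=w_{\ord_{p_i},1}\quad\text{for }1\le i\le8.
\]
These are the orders of vanishing on $\P^3_{K^\circ}$ along nine disjoint smooth subvarieties of the special fiber: the line containing $\{p_0\}\times\A^1$, and the points $q_i:=(p_i,0)$, $1\le i\le 8$. Blowing them up yields an snc model whose dual complex has the $w_i$ among its vertices. Note that $\Sigma$ does not depend on $\ell$.

\begin{proof}[Proof of Theorem~B]
  Set $\f:=\f_\Sigma$. By Theorem~\ref{thm:env}, $\f\in\CPSH(\om)$ and $\MA_\om(\f)$ is supported in $\Sigma$. With $d,a,b,h$ as in~\S\ref{sec:pencil}, and $v_\triv$ the trivial valuation, put
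  \begin{equation}\label{equ:pair}
    c:=a+8b,\qquad t:=\frac{8b-d}c,\qquad u:=w_{c^{-1}\ord_h,\,t},\qquad u':=w_{v_\triv,\,t}.
  \end{equation}
  We claim that
  \begin{equation}\label{equ:gap}
    \f(u)\le d/c<\f(u').
  \end{equation}

  Let $gz^j\varpi^k$ be a term of an admissible polynomial $f$ of degree at most $m$. Then
  \[
    \deg g\le m-j,\qquad\ord_{p_0}(g)\ge-k,\qquad\ord_{p_i}(g)\ge-j-k\quad\text{for }1\le i\le8.
  \]
  Inserting this into~\eqref{equ:Bezout} gives $-ak-8b(j+k)\le d(m-j)+\ord_h(g)$, that is,
  \[
    \ord_h(g)+(8b-d)j+ck\ge-dm.
  \]
  Hence $c\,u(f)\ge-dm$, and $\f(u)\le d/c$ by Lemma~\ref{lem:sections}.

  Now take $f=hz^{a-b}\varpi^{-a}$, of degree $m=d+a-b$. It is admissible, as $w_i(f)=0$ for all $i$. By~\eqref{equ:numbers},
  \[
    -c\,u'(f)=a(a+8b)-(8b-d)(a-b)=a^2+8b^2+d(a-b)=dm+1.
  \]
  Lemma~\ref{lem:sections} gives $\f(u')\ge(dm+1)/(cm)$, which proves~\eqref{equ:gap}.

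  On the other hand, $u$ and $u'$ agree on every polynomial of degree less than $d$, because $h$ divides none of its terms. Given an snc model $\cX$, they therefore agree on the finite set $R$ of Lemma~\ref{lem:finite} once $\ell$ is large. Then $p_\cX(u)=p_\cX(u')$, and~\eqref{equ:gap} shows that $\f\ne\f\circ p_\cX$.
\end{proof}

\subsection{A single valuation}
To get Theorem~C, we move the conditions at $q_1,\dots,q_8$ into the polarization. Let $Y$ be the blowup of $\P^3_\C$ at these eight points, with hyperplane class $H$ and total exceptional divisor $E$.

\begin{lem}
  The line bundle $L:=3H-E$ is ample.
\end{lem}
\begin{proof}
  The strict transform $P\in|H-E|$ of the plane $z=0$ is the blowup of $\P^2$ at $p_1,\dots,p_8$. The pencil covers $P$ by integral curves of class $L|_P$ and self-intersection $1$, so $L|_P$ is ample by Nakai's criterion. For small $\e>0$, the class $L-\e H=(2-\e)H+P$ is thus nonnegative on the curves contained in $P$, and visibly on all other curves. So $L$ lies strictly between a nef class and the ample class $NH-E$, $N\gg0$.
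\end{proof}

\begin{proof}[Proof of Theorem~C]
  Define $X$ and $\om$ from $(Y,L)$ as in~\S\ref{sec:iso}, and take $w:=w_0$. Define $t,u,u'$ by~\eqref{equ:pair}, but now with $c:=a$. Sections of $mL$ are polynomials of degree at most $3m$ with multiplicity at least $m$ at each $q_i$. The centers of $w,u,u'$ on $\P^3_{K^\circ}$ are not closed points, so they lie in the locus over which $Y_{K^\circ}\to\P^3_{K^\circ}$ is an isomorphism. Hence $w$ is divisorial on $X$, and values on sections are computed as in~\S\ref{sec:P3}.

  A term $gz^j\varpi^k$ of a section of $mL$ admissible for $\{w\}$ satisfies
  \[
    \deg g\le3m-j,\qquad\ord_{p_0}(g)\ge-k,\qquad\ord_{p_i}(g)\ge m-j\quad\text{for }1\le i\le8.
  \]
  By~\eqref{equ:Bezout}, $\ord_h(g)+(8b-d)j+ak\ge-(3d-8b)m$. Next, $f=h^2z^{d-3b}\varpi^{-2a}$ is an admissible section of $mL$ for $m=d-b$, and~\eqref{equ:numbers} yields
  \[
    -a\,u'(f)=2a^2-(8b-d)(d-3b)=(3d-8b)m+2.
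  \]
  By Lemma~\ref{lem:sections}, $\f_w(u)\le(3d-8b)/a<\f_w(u')$. As before, $u$ and $u'$ have the same image under any given retraction when $\ell$ is large.
\end{proof}

\end{document}
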